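\documentclass[a4paper,11pt]{article}

\usepackage{latexsym}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\title{Hankel determinants and the continued fraction of the
Mills--Robbins quartic in every characteristic $p\geq 5$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

{\sl Abstract: We determine all partial quotients of the root of
$x^4+x^2-Tx-\frac1{12}$ in $\mathbb F_p((1/T))$, for every prime
$p\geq5$. This proves the patterns conjectured by Lasjaunias and shows
that the approximation exponent of the root is $8/3$ or $4$, according
to the class of $p$ modulo $3$.}
\footnote{Math. Class: 11J70, 11J61, 11C20, 33C05. Keywords: continued
fraction, Hankel determinant, hyperquadratic power series, Riccati
equation, approximation exponent}

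\section{Introduction}

This paper computes the continued fraction of the unique root in
$\mathbb F_p((1/T))$, $p\geq 5$, of
\begin{equation}\label{quartic}
x^4+x^2-Tx-\frac1{12}=0\ .
\end{equation}
The problem goes back to Mills and Robbins \cite{MR}, who guessed the
expansion of the root of $x^4+x^2-Tx+1$ in characteristics $3$ and $13$.
Their guesses were confirmed in \cite{BR} and \cite{L08} respectively.
Bluher and Lasjaunias \cite{BL} recognised the second example as the
case $p=13$ of (\ref{quartic}). They proved that the root of
(\ref{quartic}) is always hyperquadratic: it is the image of its $p$-th
or $p^2$-th power under a fractional linear map over $\mathbb F_p(T)$.

Lasjaunias \cite{L12} then conjectured the shape of all partial
quotients for $p\equiv 1\pmod 3$ and, for both classes of $p$ modulo $3$,
an explicit relation between two complete quotients. See \cite{AL} for
further work. As far as I know, these statements have only been verified
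for finitely many primes, one at a time. We prove them for all primes.
We also give the whole expansion when $p\equiv2\pmod 3$, and a closed
formula for the leading coefficients in both cases.

The method is to stay in characteristic zero as long as possible. The
Hankel matrix of the root has an explicit $LU$ decomposition over
$\mathbb Q$. The $p$-adic valuation of its leading minors is a sum of
periodic tent functions, one for each power of $p$, and the partial
quotients modulo $p$ correspond to the maximal tents.

Here is the plan of the paper.

Section \ref{sectmain} fixes the notation and contains all statements.

Section \ref{sectzero} treats the root over $\mathbb Q$.

Section \ref{sectval} computes the valuations of the Hankel determinants.

Section \ref{sectred} reduces modulo $p$ and obtains the partial
quotients and the approximation exponents.

Section \ref{sectfrob} derives the relations between complete quotients
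from the covariants of a binary quartic.

\section{Main results}\label{sectmain}

\subsection{Continued fractions}\label{subcf}

Iterating $x\mapsto(x^4+x^2-\frac1{12})/T$ from $x=0$ gives a root
$$\alpha=\sum_{j\geq0}s_jT^{-j-1}=-\frac1{12T}+\frac1{144T^3}+\dots$$
of (\ref{quartic}). It is odd in $T$ and its coefficients lie in
$\mathbb Z[\frac16]$. We set $H_n=\det(s_{i+j})_{0\leq i,j<n}$, with
$H_0=1$, and
$$a=\frac8{27},\qquad D=T^2+a\ .$$

We fix a prime $p\geq5$, with valuation $v_p$, and keep the same letters
for the reductions modulo $p$ of $p$-integral objects. The three other
roots of (\ref{quartic}) have degree $1/3$ in $T$, so $\alpha$ is the
only root in $\mathbb F_p((1/T))$. In this field we write
$$\alpha=[0,a_1,a_2,\dots],\qquad u_i=[a_i,a_{i+1},\dots],\qquad
u=u_1=1/\alpha\ .$$
Let $x_i/y_i$ be the convergents, with the usual normalisation
$y_{-1}=0$, $y_0=1$, $y_{i+1}=a_{i+1}y_i+y_{i-1}$, and let
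$n_i=\deg y_i$. We use the following standard facts, see for example
\cite{vdP} and \cite{Han}.

The integers $n_i$ are exactly the integers $n$ with
$H_n\not\equiv0\pmod p$. We have
\begin{equation}\label{std}
\frac{(-1)^i}{y_i(y_i\alpha-x_i)}=u_{i+1}+\frac{y_{i-1}}{y_i}\ ,
\end{equation}
so that $\deg(y_i\alpha-x_i)=-n_{i+1}$. A reduced fraction $x/y$ which is
not a convergent satisfies $\deg(\alpha-x/y)\geq-2\deg y$.

\subsection{Valuations of the determinants}

For a power $q\in\{1,p,p^2,\dots\}$ put $m=\lfloor q/6\rfloor$ and
$$(l_q,r_q)=\left\lbrace\begin{array}{ll}
(3m,\ 5m+1)&\hbox{if }q=6m+1\ ,\\
(m+1,\ 3m+2)&\hbox{if }q=6m+5\ .\end{array}\right.$$
The {\it gaps of level $q$} are the open real intervals
$(l_q+tq,\ r_q+tq)$, $t=0,1,2,\dots$. They have length $2m+1$. For
$n\geq0$ let $\varphi_q(n)$ be the distance from $n$ to the complement
of the union of these gaps.

\begin{thm}\label{thmval} We have $H_1=-\frac1{12}$ and
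$$\frac{H_{n+1}H_{n-1}}{H_n^2}=
-\frac{(2n+1)(6n-1)}{18(3n-1)(3n+2)}\qquad(n\geq1)\ .$$
Moreover
$$v_p(H_n)=\sum_{k\geq1}\varphi_{p^k}(n)\qquad(n\geq0)\ .$$
\end{thm}

\subsection{The partial quotients}

Write $(x)_i=x(x+1)\cdots(x+i-1)$ and define the rational numbers
$$h_n=\frac{H_{n+1}}{H_n},\qquad
c_{n,i}=\left(-\frac a4\right)^i
\frac{(n+\frac32)_{2i}}{i!\ (n+\frac53)_i}\ .$$
The polynomial part of $D^{m+1/2}$ is
$$E_m=\sum_{i=0}^m{m+\frac12\choose i}a^i\,T^{2m+1-2i}\ .$$

\begin{thm}\label{thmcf} Let $i\geq0$, let $q$ be the largest power of
$p$ such that $n_i\equiv l_q\pmod q$, and let $m=\lfloor q/6\rfloor$.
Then
$$n_{i+1}=n_i+2m+1\qquad\hbox{and}\qquad a_{i+1}=\lambda_{i+1}E_m$$
with $\lambda_{i+1}\in\mathbb F_p^*$. The rational number
$\eta_i=h_{n_i}c_{n_i,m}$ is a $p$-adic unit, and in $\mathbb F_p$ we have
$$\lambda_1=-12,\qquad
\lambda_i\lambda_{i+1}=-\eta_{i-1}/\eta_i\quad(i\geq1)\ .$$
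\end{thm}

\begin{rem} Since $n_0=0$, this determines the expansion completely.
For $p=7$ it begins with $u=[2T,6T,6T,3T^3+6T,\dots]$. For $p=5$, twelve
linear partial quotients are followed by three of degrees $9,41,9$.
\end{rem}

For $p\equiv1\pmod3$ one can read off the shape of $a_i$ from the index
$i$. The result is the pattern predicted in \cite{L12}.

\begin{cor}\label{corone} Suppose $p\equiv1\pmod3$. Let $A_0=T$ and let
$A_{k+1}$ be the polynomial part of $A_k^p/D^{(p-1)/3}$. Then
$a_i=\lambda_iA_k$, where $k$ is the largest integer such that
$\left(\frac{2p+1}3\right)^k$ divides $4i-1$.
\end{cor}

\begin{cor}\label{corexp} For coprime $x,y\in\mathbb F_p[T]$ with
$\deg y\geq1$ we have
$$\deg\left(\alpha-\frac xy\right)\geq\left\lbrace\begin{array}{ll}
-\frac83\deg y-1&\hbox{if }p\equiv1\pmod3\ ,\\[1mm]
-4\deg y+1&\hbox{if }p\equiv2\pmod3\ ,\end{array}\right.$$
with equality for infinitely many $x/y$. The approximation exponent of
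$\alpha$ is thus $8/3$ in the first case and $4$ in the second.
\end{cor}

\subsection{Frobenius relations}

\begin{thm}\label{thmfrob} Let $q>1$ be a power of $p$ with
$q\equiv1\pmod3$. Put $\kappa=(q-1)/3$ and let $S_q$ be the remainder of
$T^q$ modulo $D^\kappa$. There is an index $N$ with $n_N=(q-1)/2$, and
$$u^q=-\frac{12}{\lambda_{N+1}}\,D^\kappa\,u_{N+1}-\frac92\,S_q\ .$$
\end{thm}

For $1\leq k\leq p/2$ let
$W_k=\int_0^T(x^2+a)^{k-1}dx\in\mathbb F_p[T]$. The cases $q=p$ and
$q=p^2$ are the two relations conjectured in \cite{L12}.

\begin{cor}\label{corfrob} There are
$\epsilon_1,\epsilon_2\in\mathbb F_p^*$ with the following properties.

\ \ (i) If $p\equiv1\pmod3$ and $N=(p-1)/2$, then
$$u^p=\epsilon_1D^{(p-1)/3}u_{N+1}+\epsilon_2W_{(p-1)/3}\ .$$

\ \ (ii) If $p\equiv2\pmod3$ and $N=(p+1)^2/3$, then
$$u^{p^2}=\epsilon_1D^{(p^2-1)/3}u_{N+1}+\epsilon_2W_{(p+1)/3}^{\,p}\ .$$
\end{cor}

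\section{The root in characteristic zero}\label{sectzero}

In this section we work in $\mathbb Q((1/T))$. The tools are classical:
the expansion of a solution of a Riccati equation, due to Euler and
Lagrange, and Gauss's continued fraction for a ratio of hypergeometric
series, see \cite{Perron}.

\subsection{A Riccati equation}

Put $s=\alpha^2$. From $T=\alpha^3+\alpha-\frac1{12\alpha}$ we get
$$\frac{dT}{d\alpha}=\frac{3(s+\frac16)^2}s,\qquad
D=\frac{(s+\frac16)^3(s+\frac32)}s\ .$$
Since $s^2=T\alpha-s+\frac1{12}$, it follows that
\begin{equation}\label{riccati}
D\alpha'=\frac13\left(s+\frac16\right)\left(s+\frac32\right)
=\frac29\alpha^2+\frac13T\alpha+\frac19\ .
\end{equation}
For $n\geq0$ set
$$b_n=-\frac a4\cdot
\frac{(n+\frac12)(n-\frac16)}{(n-\frac13)(n+\frac23)}
=-\frac{(2n+1)(6n-1)}{18(3n-1)(3n+2)}\ .$$

\begin{prop}\label{proptails} Define $z_0=-12\alpha$ and
$1/z_n=T-b_{n+1}z_{n+1}$. Then every $z_n$ is an odd series
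$T^{-1}+O(T^{-3})$ and
$$Dz_n'=-\left(2n-\tfrac23\right)b_nz_n^2+\left(2n+\tfrac13\right)Tz_n
-\left(2n+\tfrac43\right)\ .$$
\end{prop}

\noindent
{\bf Proof} As $b_0=-\frac1{36}$, the case $n=0$ is (\ref{riccati}).
Assume the assertion for $n$ and write the equation as
$Dz_n'=Az_n^2+BTz_n-(B+1)$, with $z_n=T^{-1}+\beta T^{-3}+\dots$.
Comparing the coefficients of $T^{-2}$ gives
$$\beta=-\frac{a+A}{B+3}=-\frac a4\cdot
\frac{2(n+\frac23)+(n+\frac12)(n-\frac16)}{(n+\frac23)(n+\frac53)}
=b_{n+1}\ ,$$
because the last numerator equals $(n+\frac32)(n+\frac56)$. Hence
$z_{n+1}$ is odd and begins with $T^{-1}$. Substituting
$1/z_n=T-\beta z_{n+1}$ in the equation yields
$$Dz_{n+1}'=-(B+1)\beta z_{n+1}^2+(B+2)Tz_{n+1}-(B+3)\ ,$$
which is the assertion for $n+1$.\hfill$\Box$

\subsection{The $LU$ decomposition}\label{subLU}

Put $R_n=-\frac1{12}b_1\cdots b_n\,z_0\cdots z_n$. The identity
$b_{n+1}z_nz_{n+1}=Tz_n-1$ gives
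$$R_0=\alpha,\qquad R_1=T\alpha+\tfrac1{12},\qquad
R_{n+1}=TR_n-b_nR_{n-1}\quad(n\geq1)\ .$$
Thus $R_n=Q_n\alpha-P_n$ with $P_n,Q_n\in\mathbb Q[T]$ and $Q_n$ monic of
degree $n$.

For $j\geq0$, the coefficient of $T^{-j-1}$ in $T^i\alpha$ is $s_{i+j}$.
Multiply the Hankel matrix $(s_{i+j})$ on the left by the unipotent lower
triangular matrix whose rows are the coefficients of $Q_0,Q_1,\dots$. The
rows of the product are the coefficients of $R_0,R_1,\dots$. Since
$\deg R_n=-n-1$, this product is upper triangular, and its diagonal gives
\begin{equation}\label{hn}
h_n=\frac{H_{n+1}}{H_n}=-\frac1{12}\,b_1\cdots b_n\neq0\ .
\end{equation}

\subsection{The remainders}

For $n\geq-1$ consider the hypergeometric series
$F_n=\sum_{i\geq0}c_{n,i}T^{-2i}$.

\begin{prop}\label{proprem} We have $R_n=h_nT^{-n-1}F_n/F_{-1}$ for
$n\geq0$.
\end{prop}

\noindent
{\bf Proof} Let $x=n+\frac32$ and $y=n+\frac53$. We have
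$$(x+2i-1)(y-1)-(x-1)(y+i-1)=i\left(n+\tfrac56\right)$$
and hence, for $i\geq1$,
$$c_{n,i}-c_{n-1,i}=\left(-\frac a4\right)^i
\frac{(x)_{2i-1}\,(n+\frac56)}{(i-1)!\,(y-1)_{i+1}}
=b_{n+1}c_{n+1,i-1}\ .$$
This says that $F_n-F_{n-1}=b_{n+1}T^{-2}F_{n+1}$. The series
$F_n/(TF_{n-1})$ therefore satisfy the same recursion as the $z_n$. Both
are $O(T^{-1})$, so both equal the continued fraction
$1/(T-b_{n+1}/(T-b_{n+2}/\cdots))$. The product $z_0\cdots z_n$ now
telescopes.\hfill$\Box$

\section{Valuations and gaps}\label{sectval}

\noindent
{\bf Proof of Theorem \ref{thmval}} The first assertion is (\ref{hn}).

Let $q>1$ be a power of $p$ and $m=\lfloor q/6\rfloor$. Inspection of the
two cases shows that, modulo $q$,
\begin{equation}\label{ends}
\{l_q,r_q\}\equiv\left\{-\tfrac12,\tfrac16\right\},\qquad
l_q+m\equiv-\tfrac23,\qquad l_q+m+1\equiv\tfrac13\ .
\end{equation}
On the integers of a gap, $\varphi_q$ rises for $m$ steps, stays constant
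for one step and falls for $m$ steps. For $n\geq1$ we thus have
$$\varphi_q(n+1)-2\varphi_q(n)+\varphi_q(n-1)=
\delta(2n+1)+\delta(6n-1)-\delta(3n-1)-\delta(3n+2)\ ,$$
where $\delta$ is the indicator function of $q\mathbb Z$. (Both sides
vanish if $q=5$.) Summing the right side over $q=p,p^2,\dots$ gives
$v_p(b_n)$. The sequences $v_p(H_n)$ and $\sum_k\varphi_{p^k}(n)$ have
therefore the same second differences. Both vanish at $n=0$ and $n=1$,
since $l_q\geq1$.\hfill$\Box$

\begin{prop}\label{propgaps} (i) The gaps which are maximal for inclusion,
all levels taken together, are the intervals $(n_i,n_{i+1})$, $i\geq0$.

\ \ (ii) The first gap $(l_q,r_q)$ of each level $q$ is maximal.
\end{prop}

\noindent
{\bf Proof} Let $q<q'$. By (\ref{ends}), an endpoint of a gap of level
$q'$ is also an endpoint of a gap of level $q$, and so lies in no gap of
level $q$. Two gaps are thus nested or disjoint. The gaps of level $1$
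are the intervals $(n,n+1)$, and each of them lies in finitely many gaps
because $l_q\to\infty$. Hence the maximal gaps are the intervals between
consecutive integers lying in no gap. By Theorem \ref{thmval} these
integers are those with $v_p(H_n)=0$, that is, the $n_i$.

For (ii), a gap of level $q'\geq5q$ starts at a point which is at least
$(q'+1)/6\geq(5q+1)/6\geq r_q$.\hfill$\Box$

\section{Reduction modulo $p$}\label{sectred}

\subsection{Three congruences}

We count multiples of prime powers in rising factorials, in the manner of
Landau. For $p$-integral $x$, the valuation of $(x)_i$ is the sum, over
$q'=p,p^2,\dots$, of the number of factors $x+j$, $0\leq j<i$, which are
divisible by $q'$.

\begin{prop}\label{propcong} (i) The series $F_{-1}$ is $p$-integral.

Let moreover $q$ be a power of $p$, let $1\leq i\leq m=\lfloor q/6\rfloor$,
let $x,y,w$ be $p$-integral, and put
$\rho=(x)_{2i}/(4^i(y)_i(w)_i)$.

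\ \ (ii) If $(x,y,w)\equiv(0,\frac16,1)\pmod q$, then
$\rho\equiv0\pmod p$.

\ \ (iii) If $(x,y,w)\equiv(\frac23,\frac56,1)\pmod q$, then
$\rho\equiv(\frac13)_i/i!\pmod p$.
\end{prop}

\noindent
{\bf Proof} Given a power $q'>1$ of $p$, write $i=eq'+i_0$ with
$0\leq i_0<q'$.

(i) Up to a unit, $c_{-1,i}$ is $(\frac12)_{2i}/(i!\,(\frac23)_i)$. The
numerator has at least $2e$ factors divisible by $q'$, and at least
$2e+1$ if $2i_0>(q'-1)/2$. The denominator has $2e$ or $2e+1$ such
factors. The second case requires $q'$ to divide $3j+2$ for some
$0\leq j<i_0$. Then $i_0\geq(q'+1)/3$, and so $2i_0>(q'-1)/2$.

(ii) Suppose that $q'$ divides $q$. If $i_0=0$, numerator and denominator
both have $2e$ factors divisible by $q'$. If $i_0>0$, the numerator has
at least $2e+1$ and the denominator at most $2e+1$. The least
non-negative residue of $-\frac16$ modulo $q$ is $m$ or $5m+4$, so no
factor of the denominator is divisible by $q$. The factor $x$ of the
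numerator is divisible by $q$. Hence $v_p(\rho)\geq1$.

(iii) The least non-negative residues of $-\frac23$ and $-\frac56$
modulo $q$ are $4m$ and $5m$ if $q=6m+1$, and they are $2m+1$ and $m$ if
$q=6m+5$. Thus no factor of $(x)_{2i}$, $(y)_i$ or $(w)_i$ is divisible
by $q$. Changing such a factor by a multiple of $q$ multiplies it by a
unit congruent to $1$ modulo $p$. We may therefore take
$(x,y,w)=(\frac23,\frac56,1)$. Now
$(\frac23)_{2i}=4^i(\frac13)_i(\frac56)_i$, and $(\frac13)_i/i!$ is
$p$-integral.\hfill$\Box$

\subsection{Proof of Theorem \ref{thmcf}}

{\bf Proof} Put $n=n_i$. By Proposition \ref{propgaps}, the interval
$(n,n_{i+1})$ is the longest gap starting at $n$. Hence
$n_{i+1}=n+2m+1$.

Put $\tilde Q=Q_{n-1}/h_{n-1}$ and $\tilde R=R_{n-1}/h_{n-1}$, or
$\tilde Q=0$ and $\tilde R=1$ if $n=0$. By Proposition \ref{proprem},
$$\tilde R=T^{-n}F_{n-1}/F_{-1}\ .$$
The conditions $R_n=O(T^{-n-1})$ and $\tilde R=T^{-n}+O(T^{-n-1})$ are
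linear systems for the $n$ lowest coefficients of $Q_n$ and of
$\tilde Q$. These systems are $p$-integral and their determinant $H_n$
is a unit. Thus $Q_n,\tilde Q,R_n,\tilde R$ are $p$-integral. By
Proposition \ref{propcong} (i), so are $h_nF_n$ and $F_{n-1}$. The
expression $Q_n\tilde R-\tilde QR_n$ is a polynomial of the form
$1+O(T^{-1})$, so it equals $1$.

From now on we work modulo $p$. The first linear system still has a
unique solution. If $\Lambda_i$ is the leading coefficient of $y_i$, we
get $y_i=\Lambda_iQ_n$ and $y_i\alpha-x_i=\Lambda_iR_n$. In particular
$R_n$ has degree $-n-2m-1$. The first non-zero term of $h_nF_n$ is
therefore the term in $T^{-2m}$, which shows that $\eta_i=h_nc_{n,m}$ is
a unit.

Since $1/(Q_nR_n)=\tilde R/R_n-\tilde Q/Q_n$, formula (\ref{std}) shows
that $(-1)^i\Lambda_i^2a_{i+1}$ is the polynomial part of
$$\frac{\tilde R}{R_n}=\frac{T^{2m+1}}{\eta_i}\cdot\frac{F_{n-1}}G,
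\qquad G=\sum_{j\geq0}\frac{c_{n,m+j}}{c_{n,m}}\,T^{-2j}\ .$$
The coefficients of $T^{-2j}$ in $F_{n-1}$ and in $G$ both have the form
$(-a)^j(x)_{2j}/(4^j(y)_j(w)_j)$. The following table gives the
parameters and their classes modulo $q$. It uses
$(n,m)\equiv(-\frac12,-\frac16)$ for $q=6m+1$ and
$(n,m)\equiv(\frac16,-\frac56)$ for $q=6m+5$.
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|}
\hline
&(x,y,w)&q=6m+1&q=6m+5\\
\hline
F_{n-1}&(n+\frac12,\ n+\frac23,\ 1)&(0,\frac16,1)&(\frac23,\frac56,1)\\
G&(n+2m+\frac32,\ m+1,\ n+m+\frac53)&(\frac23,\frac56,1)&(0,\frac16,1)\\
\hline\end{array}$$
By Proposition \ref{propcong}, up to $O(T^{-2m-2})$, the series with
parameters $(0,\frac16,1)$ is $1$ and the other one is
$(1+aT^{-2})^{-1/3}$. We obtain
$$\frac{\tilde R}{R_n}=\frac{T^{2m+1}}{\eta_i}\,(1+aT^{-2})^{\pm1/3}
+O(T^{-1})\ ,$$
with the sign $+$ if $q=6m+1$ and the sign $-$ otherwise. In both cases
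the exponent is congruent to $m+\frac12$ modulo $q$. As
$(1+aT^{-2})^q=1+O(T^{-2q})$, the polynomial part is $E_m/\eta_i$.

This proves $a_{i+1}=\lambda_{i+1}E_m$ with
$\lambda_{i+1}=(-1)^i/(\Lambda_i^2\eta_i)$. The formulae for the
$\lambda_i$ follow from $\Lambda_0=1$, $\eta_0=h_0=-\frac1{12}$ and
$\Lambda_i=\lambda_i\Lambda_{i-1}$.\hfill$\Box$

\subsection{Consequences}

\noindent
{\bf Proof of Corollary \ref{corone}} By induction on $k$ we have
$A_k=D^{(p^k+2)/6}+O(T^{-1})$, so $A_k=E_m$ for $p^k=6m+1$. It remains to
find the level of the $i$-th maximal gap $(n_{i-1},n_i)$.

The map $(n,n')\mapsto(pn+l_p,\ p(n'-1)+r_p)$ is a bijection from the
gaps of level $q$ onto the gaps of level $pq$, and it preserves inclusion
in both directions. The maximal gaps of level at least $p$ are thus the
images of all maximal gaps, in the same order. Put $b=(2p+1)/3$. There
are $(p-1)/2$ unit intervals before the first image and
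$p+l_p-r_p=b-1$ between consecutive images. The image of the $i$-th
maximal gap has therefore the index $i'=(p+1)/2+b(i-1)$, which means
$$4i'-1=b(4i-1)\ .$$
Since $b\equiv1\pmod4$, every $i'$ such that $b$ divides $4i'-1$ arises
in this way. The result follows by induction on $k$.\hfill$\Box$

\medskip\noindent
{\bf Proof of Corollary \ref{corexp}} By Section \ref{subcf} it suffices
to consider convergents. If $n=n_i\geq1$, then
$\deg(\alpha-x_i/y_i)=-2n-(2m+1)$ with $q$ and $m$ as in Theorem
\ref{thmcf}, and $n\geq l_q$.

For $p\equiv1\pmod3$ we have $n\geq3m$, so $2m+1\leq\frac23n+1$. For
$p\equiv2\pmod3$ we have $n\geq m+1$ for both kinds of $q$, so
$2m+1\leq2n-1$. By Proposition \ref{propgaps} (ii), equality occurs at
$n=l_q$ for every $q>1$ in the first case, and for every odd power $q$ of
$p$ in the second.\hfill$\Box$

\section{Frobenius relations}\label{sectfrob}

All computations in this section take place in characteristic $p$.

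\subsection{Covariants}

We recall some identities for binary quartics, see \cite{BP}. Given
$$\Phi=f_0V^4+4f_1V^3+6f_2V^2+4f_3V+f_4\ ,$$
put
$$\begin{array}{ll}
I=f_0f_4-4f_1f_3+3f_2^2,\qquad&J=\det(f_{i+k})_{0\leq i,k\leq2},\\[1mm]
g=f_0f_2-f_1^2,&j=f_0^2f_3-3f_0f_1f_2+2f_1^3\ .\end{array}$$
The quantities $I$ and $J$ are invariant under linear substitutions of
determinant $\pm1$, and $\Phi$ has a multiple root on the projective line
only if $I^3=27J^2$. If $I=0$ and $X=f_0V+f_1$, then
\begin{equation}\label{syz}
f_0^3\,\Phi=X^4+6gX^2+4jX-3g^2,\qquad j^2+4g^3=-Jf_0^3\ .
\end{equation}

The form $f(x,y)=x^4+x^2y^2-Txy^3-\frac1{12}y^4$ has $I=0$ and $J=-D/16$.
For $N\geq0$ we apply the above to
$$\Phi_N(V)=f(x_NV+x_{N-1},\ y_NV+y_{N-1})\ ,$$
which vanishes at $V=u_{N+1}$. Here $f_0=f(x_N,y_N)$, and $g$ is the
value at $(x_N,y_N)$ of the Hessian covariant
\begin{equation}\label{hess}
\tfrac16x^4-\tfrac12Tx^3y-\tfrac16x^2y^2+\tfrac1{12}Txy^3
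-\tfrac1{16}\left(T^2+\tfrac29\right)y^4\ .
\end{equation}
All partial quotients are odd in $T$, so $f_k$ is even or odd in $T$
according to the parity of $k$. Thus $g$ is even and $j$ is odd.

For $N=0$ we have $\Phi_0=f(1,V)$ and
$$X=-\tfrac14\left(T+\tfrac13V\right),\qquad
g=-\tfrac1{16}\left(T^2+\tfrac29\right),\qquad
j=-\tfrac1{32}\left(T^3+\tfrac13T\right)\ .$$
Setting $Y=4X$, we see that the roots of
\begin{equation}\label{model}
Y^4-6\left(T^2+\tfrac29\right)Y^2-8\left(T^3+\tfrac13T\right)Y
-3\left(T^2+\tfrac29\right)^2
\end{equation}
are the elements $-T-\frac1{3\beta}$, where $\beta$ runs through the
roots of (\ref{quartic}).

\subsection{Proof of Theorem \ref{thmfrob}}

By Proposition \ref{propgaps} (ii) there is an index $N\geq1$ with
$n_N=l_q=(q-1)/2$ and $n_{N+1}=r_q=(5q+1)/6$. From now on $f_0,f_1,g,j$
refer to $\Phi_N$.

\begin{prop}\label{proppower} There are $\gamma,\sigma\in\mathbb F_p^*$
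such that
$$f_0=\gamma D^\kappa,\qquad
g=-\sigma^2\left(T^2+\tfrac29\right)^q,\qquad
j=-2\sigma^3\left(T^3+\tfrac13T\right)^q\ .$$
\end{prop}

\noindent
{\bf Proof} Factoring $f$ over its roots gives
$\deg f_0=3n_N+1-n_{N+1}=2\kappa$. By (\ref{hess}) we have
$\deg g=4n_N+2=2q$. By (\ref{syz}), the rational function
$$\psi=\frac{64g^3}{Df_0^3}\qquad\hbox{satisfies}\qquad
1-\psi=\frac{16j^2}{Df_0^3}\ .$$
It has degree at most $6q$ and a pole of order $4q$ at infinity.

At a common zero of $f_0$ and $g$ we also have $f_1=0$, so that $\Phi_N$
acquires a multiple root and $D$ vanishes. Away from infinity and the
two roots of $D$, the zeros and poles of $\psi$ have therefore orders
divisible by $3$, and the zeros of $1-\psi$ have even orders.

We now count points as in Mason's theorem \cite{Mason}. Write
$\psi=\psi_0^{q'}$, where $q'$ is a power of $p$ and
$\psi_0\in\mathbb F_p(T)$ is not a $p$-th power. The pole of $\psi_0$ at
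infinity has order $e=4q/q'$, so $q'$ divides $q$ and $e\geq4$. The
degree $d$ of $\psi_0$ is at most $3e/2$. Since $p\geq5$, the
divisibility properties above hold for $\psi_0$. By the Riemann--Hurwitz
formula, the separable map $\psi_0$ has at least $d+2$ distinct points
above $\{0,1,\infty\}$. Hence
$$d+2\leq\frac d3+\frac d2+\frac{d-e}3+1+2\cdot\frac23\ .$$
The term $1$ counts the point at infinity. The last term accounts for
the roots of $D$: if such a root lies in one of the three fibres, the
first three terms already give it a weight of at least $\frac13$.
We get $2e-2\leq d\leq3e/2$. This forces $e=4$, $q'=q$ and $d=6$.

So $\psi$ is a $q$-th power of degree $6q$. The polynomials $g^3$ and
$Df_0^3$ are then coprime, and both are $q$-th powers. As $Df_0^3$ has
degree $2q$ and $D$ is squarefree, $Df_0^3$ is a constant multiple of
$D^q$. This gives $f_0=\gamma D^\kappa$. By (\ref{syz}), $j^2$ is a
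$q$-th power too. Hence $g=g_0^q$ and $j=j_0^q$ with
$$g_0=AT^2+B,\qquad j_0=CT^3+C'T,\qquad j_0^2+4g_0^3=cD\ ,$$
where all constants lie in $\mathbb F_p$ and $A,c\neq0$. Comparing
coefficients, we find
$$C^2=-4A^3,\quad CC'=-6A^2B,\quad C'^2+12AB^2=c,\quad 4B^3=ca\ .$$
Put $\sigma=C/(2A)$. The first two equations give $A=-\sigma^2$,
$C=-2\sigma^3$ and $C'=3\sigma B$. The third gives $c=-3\sigma^2B^2$, and
the fourth then gives $B=-\frac29\sigma^2$.\hfill$\Box$

\medskip\noindent
{\bf Proof of Theorem \ref{thmfrob}} By (\ref{syz}) and Proposition
\ref{proppower}, the series $(f_0u_{N+1}+f_1)/\sigma$ is a root of the
polynomial obtained from (\ref{model}) by raising all coefficients to
the power $q$. It thus equals $-T^q-\frac13\beta^{-q}$ for a root $\beta$
of (\ref{quartic}). For $\beta\neq\alpha$, the degree $-q/3$ of
$\beta^{-q}$ is not an integer. Hence $\beta=\alpha$ and
\begin{equation}\label{rel}
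u^q=\epsilon D^\kappa u_{N+1}+S,\qquad
\epsilon=-\frac{3\gamma}\sigma,\quad S=-\frac{3f_1}\sigma-3T^q\ .
\end{equation}

The polynomial (\ref{quartic}) is irreducible over $\mathbb F_p(T)$,
being linear in $T$ with coprime coefficients. In (\ref{rel}) we may
therefore replace $\alpha$ by a root $\beta$ of degree $1/3$. Then $u$
and $u_{N+1}$ become $1/\beta$ and
$-(y_{N-1}\beta-x_{N-1})/(y_N\beta-x_N)$, and both have negative degree.
This shows that $\deg S<2\kappa$. Comparing leading coefficients in
(\ref{rel}) now gives $\epsilon=-12/\lambda_{N+1}$.

Modulo $D^\kappa$ we have $f_0\equiv0$ and $T^{2q}\equiv-\frac8{27}$,
whence
$$f_1^2\equiv-g\equiv-\tfrac2{27}\sigma^2,\qquad
2f_1^3\equiv j\equiv-\tfrac2{27}\sigma^3T^q\ .$$
It follows that $f_1\equiv\frac12\sigma T^q$ and $S\equiv-\frac92T^q$.
Since $\deg S<2\kappa$, we have $S=-\frac92S_q$.\hfill$\Box$

\medskip\noindent
{\bf Proof of Corollary \ref{corfrob}} In case (i) take $q=p$,
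$k=(p-1)/3$ and $W=W_k$. In case (ii) take $q=p^2$, $k=(p+1)/3$ and
$W=W_k^p$.

Let $\pm\tau$ be the roots of $D$. The polynomial $W_k$ is odd, has
degree $2k-1<p$ and has derivative $D^{k-1}$. It is thus congruent to
$\pm W_k(\tau)$ modulo $(T\mp\tau)^k$. In both cases we deduce that
$W\equiv\pm W(\tau)$ modulo $(T\mp\tau)^\kappa$, using $pk\geq\kappa$ in
case (ii). We also have $T^q\equiv\pm\tau^q$ modulo $(T\mp\tau)^\kappa$.
Since $W\neq0$ and $\deg W<2\kappa$, the polynomial $W$ is a non-zero
constant multiple of $S_q$.

It remains to compute the number $N$ of maximal gaps in $[0,(q-1)/2]$.
In case (i) they all have length $1$, so $N=(p-1)/2$. In case (ii) we
have $(p^2-1)/2=r_p+p(p-1)/2$. The interval contains $(p+1)/2$ gaps of
level $p$, each of length $(p-2)/3$, and meets no gap of higher level.
Therefore
$$N=\frac{p^2-1}2-\frac{p+1}2\cdot\frac{p-5}3=\frac{(p+1)^2}3\ .$$
\hfill$\Box$

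\end{document}
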